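\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\RH}{\mathscr{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\dr}{dr}

\title{\bf Approximating metric structures on hyperbolic groups via kernels and convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{DS}, Duchesne and Simon record a conjecture of Reyes: the convex cocompact actions of a free group on finite-dimensional real hyperbolic spaces are dense in its space of metric structures. In this article, we disprove the conjecture. For every non-elementary hyperbolic group these actions form a nowhere dense set, even if one adds complex and infinite-dimensional hyperbolic spaces, and cube complexes with their combinatorial metric. For free groups, we show that their closure is that of the structures of negative type. Moreover, the conjecture becomes true when \(\CAT(-1)\) spaces are allowed, and every metric structure on a cubulated hyperbolic group is a limit of geometric actions on cube complexes with their \(\CAT(0)\) metric.
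\end{abstract}

\tableofcontents

\section{Introduction}

Let \(\Gamma\) be a non-elementary hyperbolic group. Consider the left-invariant hyperbolic pseudometrics on \(\Gamma\) that are quasi-isometric to a word metric, and identify \(d\) with \(d'\) if \(|d-\lambda d'|\) is bounded for some \(\lambda>0\). The classes are called \emph{metric structures}. Every geometric action of \(\Gamma\) defines one through an orbit map. The set \(\D(\Gamma)\) of metric structures was introduced by Furman \cite{Fu}, and Oreg\'on-Reyes \cite{OR} studied it with the distance
\[
\Delta([d],[d'])=\inf\big\{\log(\lambda_1\lambda_2)\mid \lambda_1^{-1}d-C\leq d'\leq\lambda_2d+C\text{ for some }C\big\}~.
\]
Convergence for \(\Delta\) is uniform multiplicative convergence of marked length spectra, up to scale.

Word metrics are dense in \(\D(\Gamma)\) \cite{OR}, and one would like to approximate by more rigid geometries. Brody and Reyes \cite{BR} proved a conjecture of Futer and Wise \cite{FW} in this direction. They showed that the action on \(\HH^n\) of a torsion-free uniform lattice is a limit of cubulations with their combinatorial metric, if \(n\leq3\) or if the lattice is arithmetic of simplest type. Let \(\RH(\Gamma)\subset\D(\Gamma)\) be the set of structures defined by convex cocompact actions on the real hyperbolic spaces \(\HH^n\), \(n<\infty\). The following conjecture of Reyes is stated in \cite[Remark X]{DS}: \emph{if \(\Gamma\) is a finitely generated free group, then \(\RH(\Gamma)\) is dense in \(\D(\Gamma)\).}

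We say that \([d]\) is \emph{of negative type} if \(d(1,\cdot)\) is at bounded distance from a function conditionally of negative type on \(\Gamma\). Let \(\N(\Gamma)\) be the set of these structures.

\begin{theorem}\label{thm:1}
Let \(\Gamma\) be a non-elementary hyperbolic group.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The set \(\N(\Gamma)\) contains the structures of all convex cocompact actions on real or complex hyperbolic spaces, of finite or infinite dimension, and of all geometric actions on \(\CAT(0)\) cube complexes with their combinatorial metric (Lemma~\ref{lem:log}).
\item\label{T2} The set \(\N(\Gamma)\) is nowhere dense in \(\D(\Gamma)\), and there are word metrics arbitrarily far from it (Proposition~\ref{prop:nowhere}).
\item\label{T3} If \(\Gamma\) is free, then \(\RH(\Gamma)\) and \(\N(\Gamma)\) have the same closure (Proposition~\ref{prop:closure}).
\end{enumerate}
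\end{theorem}

\begin{corollary}
The conjecture of Reyes fails for every free group of finite rank at least two.
\end{corollary}

A related construction is the model of Fillastre, Long and Xu \cite{FLX}, in which the mixed area places the symmetric plane convex bodies of area \(\pi\) in \(\HH^\infty\). Our arguments share two features with it. The first is that an action is described by a kernel of hyperbolic type, in the sense of Monod and Py \cite{MP}. The logarithm of such a kernel is the square of a Hilbert distance. It follows that the drift of a symmetric random walk is a concave function of its law, and we build word metrics for which this fails by an arbitrarily large factor.

The second feature is a shortcut. In \cite{FLX}, the geodesic between two ends of the surface of ellipses leaves that surface and runs through Minkowski sums of segments. Lengths on \(\HH^2\) are thus multiplied by \(\sqrt{3/8}\) at small scale, but only by \(1/2\) at large scale. We obtain a similar shortcut for a cube complex, by replacing each vertex with a Minkowski sum of orthogonal segments. A convex body around each hyperplane decides where the corresponding segment is available. By shaping these bodies, we can prescribe the gain along every geodesic.

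\begin{theorem}\label{thm:2}
Let \(\Gamma\) be a non-elementary hyperbolic group.
\begin{enumerate}[label=(T\arabic*),start=4]
\item\label{T4} If \(\Gamma\) acts geometrically on a \(\CAT(0)\) cube complex, then such actions, with the \(\CAT(0)\) metric, define a dense subset of \(\D(\Gamma)\) (Proposition~\ref{prop:distance}).
\item\label{T5} If \(\Gamma\) is virtually free, then its geometric actions on proper \(\CAT(-1)\) spaces define a dense subset of \(\D(\Gamma)\) (Proposition~\ref{prop:tree}).
\end{enumerate}
\end{theorem}

Point \ref{T4} is the analogue of the Brody--Reyes theorem for the \(\CAT(0)\) metric, and it holds for every geometric action of every cubulated hyperbolic group. By \ref{T1} and \ref{T2}, the same statement for the combinatorial metric is false for every \(\Gamma\).

Section~\ref{sec:prelim} contains the background. Theorem~\ref{thm:1} is proved in Section~\ref{sec:closure} and Theorem~\ref{thm:2} in Section~\ref{sec:bodies}. Section~\ref{sec:comparison} relates the constructions to earlier ones.

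Two questions are left open. The first is: \emph{for a free group, does concavity of the drift characterise the closure of \(\RH(\Gamma)\)?} We prove only that it is necessary. The second is: \emph{does \ref{T5} hold for convex cocompact actions on negatively curved Riemannian manifolds?} The spaces that we construct are singular.

\section{Metric structures and kernels}\label{sec:prelim}

In this section, we recall three facts of coarse geometry and prove \ref{T1}.

\subsection{Hyperbolic graphs}

Let \(X\) be a connected hyperbolic graph, with graph metric \(a\).
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Let \(d\) be a pseudometric on the vertices that is quasi-isometric to \(a\) through the identity. Then \(d\) is hyperbolic if and only if \(d(x,z)=d(x,y)+d(y,z)+O(1)\) whenever \(y\) lies on an \(a\)-geodesic from \(x\) to \(z\) \cite[Theorem A.1]{BHM}.
\item\label{H2} Let \(p\) be a nearest point projection onto a quasiconvex set. There is \(C_0\), depending only on the constants of hyperbolicity and quasiconvexity, such that \(a(p(x),p(y))\leq a(x,y)+C_0\). Moreover, if \(a(p(x),p(y))>C_0\), then every geodesic from \(x\) to \(y\) passes within \(C_0\) of \(p(x)\) and of \(p(y)\). This is the usual consequence of the thinness of quadrilaterals.
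\item\label{H3} A geodesic lies in the \(O(\log L)\)-neighbourhood of any path of length at most \(L\), \(L\geq2\), with the same endpoints \cite[Proposition III.H.1.6]{BH}.
\end{enumerate}
By \ref{H1}, if \(d\) and \(d'\) represent metric structures, then so does \(d+d'\).

\subsection{The logarithm of a kernel of hyperbolic type}

A function \(\psi\) on \(\Gamma\) is conditionally of negative type if and only if \(\psi(g)=\|b(g)\|^2\), where \(b(gh)=b(g)+\pi(g)b(h)\) is a cocycle for an orthogonal representation \(\pi\) on a real Hilbert space \cite[\S2.10]{BHV}.

Let \(\mathcal H\) be a Hilbert space over \(\mathbb F=\R\) or \(\mathbb C\), and put \(B(x,y)=x_0\overline{y_0}-\langle x_{\mathcal H},y_{\mathcal H}\rangle\) on \(\mathbb F\oplus\mathcal H\). The points of the associated hyperbolic space are represented by the vectors with \(B(x,x)=1\), and \(\cosh d_{\HH}(x,y)=|B(x,y)|\). The computation below goes back to Faraut and Harzallah \cite{FH}.

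\begin{lemma}\label{lem:log}
The structures listed in \ref{T1} are of negative type.
\end{lemma}
\begin{proof}
The vector \(\hat x=x_{\mathcal H}/x_0\) has norm less than \(1\), and
\[
\log|B(x,y)|=\log|x_0|+\log|y_0|-\sum_{k\geq1}\frac1k\operatorname{Re}\big(\langle\hat x,\hat y\rangle^k\big)~.
\]
The series is a kernel of positive type by Schur's product theorem. Hence \(\log\cosh d_\HH\) is conditionally of negative type, and it differs from \(d_\HH\) by at most \(\log2\). The combinatorial distance of a \(\CAT(0)\) cube complex is \(\frac12\sum_\h(\mathbf 1_\h(x)-\mathbf 1_\h(y))^2\), where \(\h\) runs over the halfspaces, so it is conditionally of negative type as well.
\end{proof}

\section{The closure of the real hyperbolic structures}\label{sec:closure}

In this section, we find an inequality satisfied on \(\N(\Gamma)\), and then word metrics that violate it. We end by showing that, for a free group, negative type is the only constraint.

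\subsection{Concavity of the drift}

Let \(\mu\) be a symmetric finitely supported probability measure on \(\Gamma\), and let \(Z_n=s_1\cdots s_n\) be the random walk with independent steps of law \(\mu\). The \emph{drift} for a left-invariant pseudometric \(d\) is
\begin{equation}\label{eq:drift}
\dr_d(\mu)=\lim_n\tfrac1n\mathbb E\,d(1,Z_n)=\inf_n\tfrac1n\mathbb E\,d(1,Z_n)~.
\end{equation}
The formula in the next proposition is a known one for cocycles, see \cite{EO} and compare \cite{KV}. We include a proof, since \(\mu\) need not generate \(\Gamma\).

\begin{proposition}\label{prop:concave}
Suppose that \(d(1,g)=\|b(g)\|^2+O(1)\) for a cocycle \(b\). Then
\[
\dr_d(\mu)=\inf_v E_\mu(v),\qquad\text{where } E_\mu(v)=\sum_s\mu(s)\|b(s)+\pi(s)v-v\|^2~.
\]
In particular, \(\dr_d\) is concave on symmetric finitely supported probability measures.
\end{proposition}
\begin{proof}
Put \(P=\sum\mu(s)\pi(s)\), a self-adjoint contraction, and \(w=\sum\mu(s)b(s)\). Let \(\nu\) be the spectral measure of \(w\) for \(P\). As \(\pi(s)^{-1}b(s)=-b(s^{-1})\), we have
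\[
E_\mu(v)=E_\mu(0)-4\langle w,v\rangle+2\langle v,(1-P)v\rangle~.
\]
Hence \(\inf E_\mu=E_\mu(0)-2\int(1-t)^{-1}\,\mathrm d\nu(t)\). Indeed, one inequality follows from Cauchy--Schwarz, and the other by taking \(v=(1+\eta-P)^{-1}w\) with \(\eta\searrow0\). Since \(E_\mu\geq0\), the integral is finite, and so \(\nu(\{1\})=0\).

Now \(b(Z_n)=\sum_j\pi(Z_{j-1})b(s_j)\). For \(i<j\), the scalar product of the terms of indices \(i\) and \(j\) has expectation \(-\langle w,P^{j-i-1}w\rangle\). Therefore
\[
\frac1n\mathbb E\|b(Z_n)\|^2=E_\mu(0)-2\int\frac1n\sum_{j=1}^{n-1}\frac{1-t^j}{1-t}\,\mathrm d\nu(t)~.
\]
On \([-1,1)\), the integrand lies between \(0\) and \(2/(1-t)\) and tends to \(1/(1-t)\). The formula follows by dominated convergence. Finally, an infimum of affine functions of \(\mu\) is concave.
\end{proof}

\subsection{Word metrics far from negative type}

Fix a word length \(|\cdot|\) on \(\Gamma\), and let \(\mu_1\) be the uniform measure on its finite symmetric generating set. Let \(F<\Gamma\) be a quasiconvex free subgroup of rank two and infinite index, for instance a free factor of a quasiconvex free subgroup of rank three. Let \(\mu_0\) be the uniform measure on a basis of \(F\) and its inverses, and put \(\mu_t=(1-t)\mu_0+t\mu_1\). These measures generate non-amenable groups, so their drifts are positive for every metric structure.

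If \([d']\in\N(\Gamma)\), Proposition~\ref{prop:concave} gives \(\dr_{d'}(\mu_t)\geq(1-t)\dr_{d'}(\mu_0)\). By the definition of \(\Delta\), for every \([d]\in\D(\Gamma)\) and \(0<t<1\),
\begin{equation}\label{eq:far}
\Delta\big([d],\N(\Gamma)\big)\geq\log\frac{(1-t)\dr_d(\mu_0)}{\dr_d(\mu_t)}~.
\end{equation}

\begin{lemma}\label{lem:word}
There are \(c>0\) and multiples \(d_m\) of word metrics such that, for all large \(m\),
\[
d_m(1,g)\leq|g|+m\quad\text{and}\quad\dr_{d_m}(\mu_0)\geq c~,
\]
while \(\dr_{d_m}(\mu_t)\to0\) as \(m\to\infty\) for each \(0<t<1\).
\end{lemma}
\begin{proof}
Let \(p\colon\Gamma\to F\) be a nearest point projection, and set
\[
\omega(g)=\sup_{x\in\Gamma}|p(x)^{-1}p(xg)|~.
\]
This function is symmetric and subadditive. It satisfies \(\omega(g)\leq|g|+C_0\) by \ref{H2}, and \(\omega(g)\geq|g|\) for \(g\in F\). Let \(\lambda\geq1\) bound \(|\cdot|\) on the supports of \(\mu_0\) and \(\mu_1\). Define \(d_m\) as \(m\) times the word metric of
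\[
S_m=\{g\in\Gamma\mid \omega(g)\leq m+C_0,\ |g|\leq\lambda m^2\}~.
\]
The set \(S_m\) contains the ball of radius \(m\), which gives the first inequality. For \(g\in F\) and \(m\geq C_0\), subadditivity gives \(|g|\leq\omega(g)\leq2d_m(1,g)\), which gives the second.

Fix \(t\), put \(n=m^2\), and consider the walk of law \(\mu_t\). The Schreier graph of a quasiconvex subgroup of infinite index in \(\Gamma\) is non-amenable \cite{Ka}. Hence the Markov operator of \(\mu_t\) on \(\ell^2(\Gamma/F)\) has norm \(\theta<1\), and
\[
\mathbb P(Z_j\in gFg')\leq\theta^j\qquad\text{for all }g,g'\in\Gamma~.
\]
Suppose that \(Z_n\notin S_m\). Then for some \(x\), the points \(p(x)\) and \(p(xZ_n)\) are more than \(m+C_0\) apart. By \ref{H2} and \ref{H3}, they lie within \(r=O(\log m)\) of points \(xZ_i\) and \(xZ_j\) respectively, with \(0\leq i,j\leq n\). For large \(m\) this forces \(|i-j|\geq m/(2\lambda)\). Moreover, \(Z_i^{-1}Z_j\in gFg'\) with \(|g|,|g'|\leq r\). The number of possible \((i,j,g,g')\) is polynomial in \(m\), so
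\[
\mathbb P(Z_n\notin S_m)\leq m^{O(1)}\theta^{m/(2\lambda)}\longrightarrow0~.
\]
By \eqref{eq:drift}, \(\dr_{d_m}(\mu_t)\leq\frac1n\big(m+(\lambda n+m)\,\mathbb P(Z_n\notin S_m)\big)\), which tends to \(0\).
\end{proof}

\begin{proposition}\label{prop:nowhere}
We have \(\Delta([d_m],\N(\Gamma))\to\infty\), and \(\N(\Gamma)\) is nowhere dense.
\end{proposition}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:word} and \eqref{eq:far} with \(t=1/2\).

Let \([d]\in\D(\Gamma)\) and \(\eta>0\). The first inequality of Lemma~\ref{lem:word} gives \(\Delta([d],[d+\eta d_m])\leq C\eta\), with \(C\) independent of \(m\) and \(\eta\). By \eqref{eq:drift}, the function \(t\mapsto\dr_d(\mu_t)\) is an infimum of polynomials, hence upper semicontinuous. So we can fix \(t>0\) with
\[
\dr_d(\mu_t)<(1-t)\big(\dr_d(\mu_0)+\eta c\big)~.
\]
The drift is additive in the pseudometric. For large \(m\), the right-hand side of \eqref{eq:far} is therefore positive for \(d+\eta d_m\). Thus \([d]\) is a limit of points outside the closure of \(\N(\Gamma)\).
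\end{proof}

\subsection{From cocycles to real hyperbolic spaces}

In this subsection, \(\Gamma\) is free, \(|\cdot|\) is the word length of a basis, and \([d]\) is a metric structure with \(d(1,g)=\|b(g)\|^2+O(1)\), for a cocycle \(b\) with values in \(\mathcal H\). Put \(o=(1,0)\in\R\oplus\mathcal H\), and extend \(\pi\) so that it fixes \(o\). For \(v\in\mathcal H\), the operator \(X_v(p,q)=(\langle v,q\rangle,pv)\) generates a group of hyperbolic translations. For \(0<\varepsilon<1\), define a representation on the basis by
\[
\rho_\varepsilon(s)=\exp(\varepsilon X_{b(s)})\,\pi(s)~.
\]
Since \(\pi(g)X_v\pi(g)^{-1}=X_{\pi(g)v}\), the same formula holds for the inverses of the basis elements.

\begin{lemma}\label{lem:develop}
For \(T\geq1\) and \(|g|\leq T\varepsilon^{-2}\), we have
\[
\log B(o,\rho_\varepsilon(g)o)=\tfrac12\varepsilon^2d(1,g)+O_T(\varepsilon^{1/2})~.
\]
\end{lemma}
\begin{proof}
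Let \(g_0=1,g_1,\dots,g_n=g\) be the prefixes of the reduced word \(g\). Put \(b_j=b(g_j)\) and \(v_j=b_j-b_{j-1}\), so that \(\|v_j\|=O(1)\). We have \(\|b_l-b_j\|^2=d(g_j,g_l)+O(1)\). Polarisation and \ref{H1} give \(\langle b_i,b_l-b_j\rangle=O(1)\) for \(i\leq j\leq l\). Summing by parts, for real numbers \(c_1,\dots,c_j\) and \(l\geq j\),
\begin{equation}\label{eq:abel}
\Big\langle\sum_{i\leq j}c_iv_i,\ b_l-b_j\Big\rangle=O\Big(|c_j|+\sum_{i<j}|c_{i+1}-c_i|\Big)~.
\end{equation}

Now \(\rho_\varepsilon(g)o=\exp(\varepsilon X_{v_1})\cdots\exp(\varepsilon X_{v_n})o\), and the factors are self-adjoint for the Hilbert product of \(\R\oplus\mathcal H\). Hence \(B(o,\rho_\varepsilon(g)o)=p_n\), where
\[
(p_0,q_0)=o,\qquad(p_j,q_j)=\exp(\varepsilon X_{v_j})(p_{j-1},q_{j-1})~.
\]
Put \(\delta_j=\varepsilon^2p_{j-1}+\varepsilon|\langle v_j,q_{j-1}\rangle|\). Expanding the exponential gives
\[
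p_j=p_{j-1}+O(\delta_j),\qquad q_j=q_{j-1}+\varepsilon c_jv_j\quad\text{with } c_j=p_{j-1}+O(\delta_j)~.
\]
Let \(w_j=1+\delta_1+\dots+\delta_j\). Then \(p_j=O(w_j)\), and \eqref{eq:abel} gives \(\langle q_j,b_l-b_j\rangle=O(\varepsilon w_j)\). Taking \(l=j+1\), we get \(\delta_{j+1}=O(\varepsilon^2w_j)\). As \(n\leq T\varepsilon^{-2}\), it follows that \(w_j=O_T(1)\). Thus
\[
1\leq p_j=O_T(1),\qquad\delta_j=O_T(\varepsilon^2),\qquad\langle q_j,b_l-b_j\rangle=O_T(\varepsilon)~.
\]
If \(0\leq l-j\leq\varepsilon^{-1/2}\), we deduce that \(q_l=q_j+\varepsilon p_j(b_l-b_j)+O_T(\varepsilon^2)\). Since \(p_l^2-\|q_l\|^2=p_j^2-\|q_j\|^2=1\), this yields
\[
p_l^2=p_j^2\big(1+\varepsilon^2d(g_j,g_l)+O_T(\varepsilon^2)\big)~.
\]
Here \(\varepsilon^2d(g_j,g_l)=O(\varepsilon^{3/2})\), so \(2\log(p_l/p_j)=\varepsilon^2d(g_j,g_l)+O_T(\varepsilon^2)\). Cut \([0,n]\) into \(O_T(\varepsilon^{-3/2})\) such intervals, add these equalities, and use \ref{H1}.
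\end{proof}

\begin{proposition}\label{prop:closure}
The structure \([d]\) lies in the closure of \(\RH(\Gamma)\).
\end{proposition}
\begin{proof}
Fix a large \(T\), then a small \(\varepsilon\), and put \(N=\lfloor T\varepsilon^{-2}\rfloor\). Let \(V\) be the span of the vectors \(\rho_\varepsilon(g)o\) with \(|g|\leq N\). It is finite-dimensional and contains \(o\), so it defines a space \(\HH^n\). For \(s\) in the basis, let \(V_s\) be the span of the \(\rho_\varepsilon(g)o\) with \(|g|,|sg|\leq N\). Both \(V_s\) and \(\rho_\varepsilon(s)V_s\) lie in \(V\) and contain \(o\). Their \(B\)-orthogonal complements in \(V\) are therefore negative definite, and have the same dimension. So the restriction of \(\rho_\varepsilon(s)\) to \(V_s\) extends to an isometry \(\rho(s)\) of \(\HH^n\).

This defines a representation \(\rho\) with \(\rho(g)o=\rho_\varepsilon(g)o\) for \(|g|\leq N\). By Lemma~\ref{lem:develop},
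\begin{equation}\label{eq:local}
\big|d_{\HH}(o,\rho(g)o)-\tfrac12\varepsilon^2d(1,g)\big|\leq1\qquad\text{for }|g|\leq N~.
\end{equation}

If \(|g|>N\), cut the reduced word \(g\) into \(r\) pieces of lengths between \(N/4\) and \(N/2\). Let \(y_0,\dots,y_r\) be the corresponding points of the orbit. By \eqref{eq:local} and \ref{H1}, the Gromov products \(\langle y_{j-1},y_{j+1}\rangle_{y_j}\) are at most \(2\). For large \(T\) we also have \(d_\HH(y_{j-1},y_j)>4+2\delta\), where \(\delta\) is a hyperbolicity constant for all the spaces \(\HH^n\).

We claim that \(\langle y_0,y_{j+1}\rangle_{y_j}\leq2+\delta\) for all \(j\). Indeed, the claim for \(j-1\) gives \(\langle y_0,y_{j-1}\rangle_{y_j}>2+\delta\), and the four-point inequality at \(y_j\) then gives it for \(j\). Therefore
\[
d_\HH(o,\rho(g)o)=\sum_jd_\HH(y_{j-1},y_j)+O(r)=\tfrac12\varepsilon^2\big(d(1,g)+O(|g|/T)\big)~,
\]
with constants independent of \(T\) and \(\varepsilon\). For large \(T\), the orbit map is thus a quasi-isometric embedding. So \(\rho\) is convex cocompact, and its structure is within \(O(1/T)\) of \([d]\).
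\end{proof}

\section{Approximation via convex bodies}\label{sec:bodies}

In this section, we prove Theorem~\ref{thm:2}. Let \(\Gamma\) act geometrically on a \(\CAT(0)\) cube complex \(X\), with combinatorial metric \(a\). Halfspaces are regarded as sets of vertices, and \(\h^*\) is the complement of \(\h\). We use the Helly property: finitely many convex sets of vertices that meet pairwise have a common vertex \cite{Ro}.

We represent the structure to be approximated by a \(\Gamma\)-invariant hyperbolic metric \(d\) on the vertices with
\[
a\leq d\leq\Lambda a~.
\]
To obtain it, fix a vertex \(x_*\), and assign to each vertex \(x\) the finite set of \(g\in\Gamma\) for which \(gx_*\) is closest to \(x\). For two distinct vertices, take the largest distance between elements of their sets, add a positive constant, and rescale.

\subsection{Bodies and boxes}

For halfspaces \(\h\subseteq\kk\), put
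\[
\Phi(\h,\kk)=\frac{d(\h,\kk^*)^2}{a(\h,\kk^*)}~,\qquad\text{so that}\quad a(\h,\kk^*)\leq\Phi(\h,\kk)\leq\Lambda^2a(\h,\kk^*)~.
\]
For \(R\geq\Lambda^2\), define the convex sets
\[
\h^R=\bigcap\{\kk\supseteq\h\mid\Phi(\h,\kk)>R\},\qquad K(\h,R)=\h^R\cap(\h^*)^R~.
\]
We call \(K(\h,R)\) the \emph{body} of size \(R\) around the hyperplane bounding \(\h\).

\begin{lemma}\label{lem:size}
If \(a(p,\h)\leq R/\Lambda^2\), then \(p\in\h^R\). If \(p\in\h^R\), then \(a(p,\h)\leq R\dim X\).
\end{lemma}
\begin{proof}
There are \(a(p,\h)\) halfspaces \(\kk\) that contain \(\h\) and miss \(p\). Each satisfies \(\Phi(\h,\kk)\leq\Lambda^2a(p,\h)\), which proves the first assertion. Any two of them are nested or have crossing hyperplanes. If \(a(p,\h)>R\dim X\), Dilworth's theorem gives a chain of more than \(R\) of them. Its largest element satisfies \(\Phi(\h,\kk)\geq a(\h,\kk^*)>R\), so \(p\notin\h^R\).
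\end{proof}

Fix a large integer \(M\), and put
\[
\kappa=M^5,\qquad R_i=M^{2i}\quad(0\leq i\leq\kappa)~.
\]
For each hyperplane \(\{\h,\h^*\}\) and each \(1\leq i\leq\kappa\), take \(2R_i\) unit segments, with endpoints labelled \(\h\) and \(\h^*\). To each such segment \(W\) we attach the body \(K_W=K(\h,R_i)\).

We work in the product of all these segments. For a vertex \(p\) of \(X\), let \(\iota(p)\) be the point whose coordinates are the halfspaces containing \(p\). Let \(Q_p\) be the cube obtained from \(\iota(p)\) by freeing the coordinates \(W\) with \(p\in K_W\). Its dimension is bounded, by Lemma~\ref{lem:size}. Set
\[
Y=\bigcup_pQ_p~,
\]
with its piecewise Euclidean length metric \(d_Y\). The group \(\Gamma\) acts on \(Y\), and \(\iota\) is equivariant.

\begin{lemma}\label{lem:Y}
The cube complex \(Y\) is \(\CAT(0)\), and the action of \(\Gamma\) on it is geometric.
\end{lemma}
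\begin{proof}
For an endpoint \(u\) labelled \(\h\) of a segment of level \(i\), put \(E(u)=\h^{R_i}\), and let \(u^*\) be the other endpoint. Write \(u<v\) if \(E(u)\cap E(v^*)=\emptyset\). The sets \(E(v)\) and \(E(v^*)\) meet, and they cover the vertices of \(X\). Hence \(<\) is a strict partial order, it is reversed by \(*\), and \(v,v^*\) are incomparable. Its intervals are finite, since \(u<v\) implies the inclusion of the labels.

The construction of Sageev and Roller \cite{Sa,Ro} then gives a \(\CAT(0)\) cube complex \(Y'\). Its vertices are the choices of one endpoint in each segment that differ from \(\iota(x_*)\) in finitely many places, and whose sets \(E(u)\) meet pairwise. A cube is present when all its vertices are. Clearly \(Y\subseteq Y'\).

Conversely, take a cube of \(Y'\) and consider all the sets \(E(u)\) that occur at its vertices. They meet pairwise, and only finitely many of them miss \(x_*\). Let \(Z\) be the intersection of those finitely many. By the Helly property, \(Z\) is non-empty and meets each of the other sets. The projection \(p\) of \(x_*\) to \(Z\) lies on a geodesic from \(x_*\) to any point of \(Z\), so by convexity it belongs to all the sets. The cube is then contained in \(Q_p\). Thus \(Y=Y'\).

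The action is cocompact because \(X\) has finitely many orbits of vertices. If \(Q_p\) meets \(Q_q\), each segment whose hyperplane separates \(p\) from \(q\) is free in one of the two cubes, so \(a(p,q)\leq2\dim Y\). Hence \(Y\) is locally finite and the action is proper.
\end{proof}

\subsection{The bodies along a geodesic}

Fix a combinatorial geodesic \(x_0,\dots,x_n\) in \(X\). From now on, the constants in \(O(\cdot)\) depend only on \((X,d)\), and those in \(O_M(\cdot)\) may also depend on \(M\).

Interpolate \(t\mapsto d(x_0,x_t)\) linearly between the multiples of a large constant, and continue with slope \(1\) after the last one. By \ref{H1}, this gives a function \(\tau\) on \([0,\infty)\) with
\[
\tau(0)=0,\qquad\tfrac12\leq\tau'\leq\Lambda,\qquad d(x_s,x_t)=\tau(t)-\tau(s)+O(1)\quad(s\leq t)~.
\]
The union of the geodesics from \(x_0\) to \(x_n\) is convex, and it lies within a uniform distance \(C_1\geq1\) of our geodesic. The projection of a vertex \(p\) to this set is the median of \(x_0,x_n,p\). Choose an index \(s(p)\) such that \(x_{s(p)}\) is within \(C_1\) of this median. By \ref{H1} and \ref{H2},
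\begin{equation}\label{eq:proj}
a(p,q)\geq|s(p)-s(q)|-O(1),\qquad d(p,q)\geq|\tau(s(p))-\tau(s(q))|-O(1)~.
\end{equation}

For \(1\leq e\leq n\), let \(\h_e\) be the halfspace that contains \(x_{e-1}\) and misses \(x_e\). A geodesic crosses each hyperplane at most once, so \(a(x_s,\h_e)\) is non-decreasing in \(s\) and \(a(x_s,\h_e^*)\) is non-increasing. The indices \(s\) for which both are at most \(C_1\) form an interval \([e^-,e^+]\), which contains \(e-1\) and \(e\). Since the median of \(x_0,x_n,p\) lies on the same side of \(\h_e\) as \(p\),
\begin{equation}\label{eq:side}
p\in\h_e\Rightarrow s(p)\leq e^+,\qquad p\in\h_e^*\Rightarrow s(p)\geq e^-~.
\end{equation}
A ball of radius \(C_1\) is cut by boundedly many hyperplanes. So each index lies in at most \(N=O(1)\) of the intervals \([e^-,e^+]\).

\begin{lemma}\label{lem:pair}
Let \(e\leq f\). If \(e^+\geq f^-\), then \(a(\h_e,\h_f^*)=O(1)\). If \(e^+<f^-\), then \(\h_e\subseteq\h_f\) and
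\[
a(\h_e,\h_f^*)=f^--e^++O(1),\qquad d(\h_e,\h_f^*)=\tau(f^-)-\tau(e^+)+O(1)~.
\]
\end{lemma}
\begin{proof}
In the first case, the intervals \([e^-,e^+]\) and \([f^-,f^+]\) meet. In the second, the inclusion and the lower bounds follow from \eqref{eq:side} and \eqref{eq:proj}. The upper bounds hold because \(x_{e^+}\) is within \(C_1\) of \(\h_e\), and \(x_{f^-}\) is within \(C_1\) of \(\h_f^*\).
\end{proof}

We now show that \(\tau\) is almost affine at most places and most scales. For \(0\leq i\leq\kappa\), cut \([0,\infty)\) into consecutive \emph{blocks of level \(i\)}, of length \(MR_i\). A block of level \(i\geq1\) consists of \(M^2\) blocks of level \(i-1\), of length \(R_i/M\). Let \(\sigma_i\) be the function equal on each block of level \(i\) to the mean of \(\tau'\) on that block. A block of level \(i\geq1\) is \emph{regular} if \(|\sigma_{i-1}-\sigma_i|\leq1/M\) almost everywhere on it.

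Call a pair \((e,i)\), with \(1\leq e\leq n\) and \(1\leq i\leq\kappa\), \emph{good} if
\begin{itemize}
\item \([e-6R_i,e+6R_i]\) lies in a regular block of level \(i\) that is contained in \([0,n]\), and
\item \(e^+-e^-\leq R_i/M\).
\end{itemize}
Let \(c(e,i)\in[\frac12,\Lambda]\) be the value of \(\sigma_i\) on this block. Then
\begin{equation}\label{eq:affine}
\tau(t)-\tau(s)=c(e,i)(t-s)+O(R_i/M)\qquad\text{for }s,t\in[e-6R_i,e+6R_i]~.
\end{equation}

\begin{lemma}\label{lem:count}
The number of pairs that are not good is \(O(\kappa n/M)+O_M(1)\). Consequently,
\[
\sum_{(e,i)\text{ good}}c(e,i)=\kappa\,\tau(n)\big(1+O(1/M)\big)+O_M(1)~.
\]
\end{lemma}
\begin{proof}
Let \(n'=n+O_M(1)\) be the least multiple of \(MR_\kappa\) that exceeds \(n\). The functions \(\sigma_{i-1}-\sigma_i\) are martingale differences in \(L^2([0,n'])\), so
\[
\sum_{i=1}^\kappa\|\sigma_{i-1}-\sigma_i\|^2\leq\|\tau'\|^2\leq\Lambda^2n'~.
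\]
A block that is not regular contributes at least \(M^{-4}\) times its length to the left-hand side. The total length of these blocks, over all levels, is thus at most \(\Lambda^2M^4n'=\Lambda^2\kappa n'/M\).

At each level, \(O(n'/M)\) indices are within \(6R_i\) of the end of a block, and \(O_M(1)\) indices lie in a block not contained in \([0,n]\). If \(e^+-e^->R_i/M\), then \([e^-,e^+]\) contains a multiple of \(M\), which happens for at most \(N(n/M+1)\) indices. This proves the first assertion. The second follows because \(\int_0^n\sigma_i=\tau(n)+O_M(1)\) and \(n\leq2\tau(n)\).
\end{proof}

\begin{lemma}\label{lem:body}
There is \(A=O(1)\) with the following property, for \(M\) large. Let \((e,i)\) be good, and write \(R=R_i\), \(c=c(e,i)\) and \(K=K(\h_e,R)\). Then:
\begin{enumerate}[label=(\alph*)]
\item \(x_t\in K\) whenever \(|t-e|\leq R/c^2-AR/M\);
\item \(|s(p)-e|\leq R/c^2+AR/M\) for every \(p\in K\).
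\end{enumerate}
\end{lemma}
\begin{proof}
We treat the indices to the right of \(e\), the other side being symmetric. Note that \(R/\Lambda^2\leq R/c^2\leq4R\).

Let \(e\leq f\leq e+5R\) with \(\h_e\subseteq\h_f\), and write \(\bar a=a(\h_e,\h_f^*)\) and \(\bar d=d(\h_e,\h_f^*)\). Lemma~\ref{lem:pair} and \eqref{eq:affine} give \(\bar a=\max(f^--e,0)+O(R/M)\) and \(\bar d=c\bar a+O(R/M)\). Since \(\bar d^2/\bar a-c^2\bar a=(\bar d-c\bar a)(\bar d/\bar a+c)\), we obtain
\begin{equation}\label{eq:Phi}
\Phi(\h_e,\h_f)=c^2\max(f^--e,0)+O(R/M)~.
\end{equation}

Let \(e\leq t\leq e+R/c^2-AR/M\). A halfspace that contains \(\h_e\) and misses \(x_t\) is some \(\h_f\) with \(e\leq f\leq t\). If \(A\) is large, \eqref{eq:Phi} gives \(\Phi(\h_e,\h_f)\leq R\). So \(x_t\in\h_e^R\), and (a) follows since \(x_t\in\h_e^*\).

Put \(t_0=\lceil e+R/c^2+A'R/M\rceil\), with \(A'\) a large constant. Among the \(2N+1\) indices \(f\) strictly between \(t_0\) and \(t_0+2N+2\), at most \(2N\) have an interval \([f^-,f^+]\) containing one of these two numbers. So one of them satisfies \(t_0<f^-\leq f^+<t_0+2N+2\). By Lemma~\ref{lem:pair} and \eqref{eq:Phi}, we have \(\h_e\subseteq\h_f\) and \(\Phi(\h_e,\h_f)>R\). Hence \(K\subseteq\h_f\), and \eqref{eq:side} gives (b) after enlarging \(A\).
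\end{proof}

\subsection{The distance in the union of boxes}

With Lemma~\ref{lem:Y}, the next proposition proves \ref{T4}.

\begin{proposition}\label{prop:distance}
For all vertices \(x,y\) of \(X\),
\[
d_Y(\iota(x),\iota(y))=\sqrt\kappa\,\big(1+O(1/M)\big)\,d(x,y)+O_M(1)~.
\]
In particular, the structure defined by \((Y,d_Y)\) is within \(O(1/M)\) of \([d]\).
\end{proposition}
\begin{proof}
Take a geodesic from \(x=x_0\) to \(y=x_n\) and keep the notation above. Each pair \((e,i)\) corresponds to \(2R_i\) segments \(W\). We identify each of them with \([0,1]\), the endpoint \(\h_e\) being \(0\), and write \(z_W\) for the coordinate.

\emph{Upper bound.} For such a segment, let \(J_W\subseteq[0,n]\) be the largest interval with integer endpoints that contains \([e-1,e]\) and whose integer points \(t\) satisfy \(x_t\in K_W\). Let \(\ell_W\) be the length of \(\tau(J_W)\). As \(t\) runs over \([0,n]\), let \(z_W\) go from \(0\) to \(1\) during \(J_W\), as an affine function of \(\tau(t)\). The coordinates of the other hyperplanes stay fixed.

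For an integer \(s\) and \(t\in[s,s+1]\), this path lies in \(Q_{x_s}\). Indeed, if \(x_s\notin K_W\), then \(J_W\) lies in \([0,s-1]\) or in \([s+1,n]\), and \(z_W\) equals the coordinate of \(\iota(x_s)\). Parametrising the path by \(\tau\), Cauchy--Schwarz gives
\[
d_Y(\iota(x),\iota(y))^2\leq\tau(n)\sum_W\frac1{\ell_W}~.
\]
For a good pair, Lemma~\ref{lem:body}(a) and \eqref{eq:affine} give \(\ell_W\geq(2R_i/c)(1-O(1/M))\), with \(c=c(e,i)\). Its segments together contribute at most \(c\,(1+O(1/M))\) to the sum. For any pair with \(R_\kappa\leq e\leq n-R_\kappa\), Lemma~\ref{lem:size} gives \(\ell_W\geq R_i/(2\Lambda^2)\), so its segments contribute \(O(1)\). The remaining pairs contribute \(O_M(1)\) in total. By Lemma~\ref{lem:count}, the sum is at most \(\kappa\tau(n)(1+O(1/M))+O_M(1)\). This gives the upper bound, since \(\tau(n)=d(x,y)+O(1)\).

\emph{Lower bound.} Put \(\lambda_W=c(e,i)/(2R_i)\) if \(W\) corresponds to a good pair \((e,i)\), and consider the function \(\varphi=\sum\lambda_Wz_W\) on \(Y\), summed over these segments. Then
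\[
\varphi(\iota(y))-\varphi(\iota(x))=\sum_{(e,i)\text{ good}}c(e,i)~.
\]
Fix a vertex \(p\) and a level \(i\). By Lemma~\ref{lem:body}(b), all the good pairs \((e,i)\) whose body contains \(p\) belong to the block that has \(s(p)\) in its interior. So they share one value \(c\), and there are at most \(2R_i/c^2+O(R_i/M)\) of them. Their contribution to the squared norm of the gradient of \(\varphi\) on \(Q_p\) is at most
\[
\Big(\frac{2R_i}{c^2}+O\Big(\frac{R_i}M\Big)\Big)\cdot2R_i\cdot\frac{c^2}{4R_i^2}=1+O(1/M)~.
\]
Summing over \(i\), the function \(\varphi\) is \(\sqrt\kappa\,(1+O(1/M))\)-Lipschitz on each \(Q_p\), hence on \(Y\). Lemma~\ref{lem:count} now gives the lower bound.
\end{proof}

\subsection{The case of a tree}

A finitely generated virtually free group acts geometrically on a tree, so the following proposition proves \ref{T5}.

\begin{proposition}\label{prop:tree}
If \(X\) is a tree, the structure defined by \((Y,d_Y)\) is a limit of structures defined by geometric actions on proper \(\CAT(-1)\) spaces.
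\end{proposition}
\begin{proof}
Let \(p\) be a vertex between \(q\) and \(q'\). We claim that \(Q_q\cap Q_{q'}\subseteq Q_p\). Indeed, \(K_W\) is a subtree containing the edge dual to the hyperplane of \(W\). If it misses \(p\), then it misses one of the paths \([p,q]\) and \([p,q']\). The coordinate \(W\) is then frozen at the value of \(\iota(p)\) on \(Q_q\) or on \(Q_{q'}\).

Enumerate the vertices of \(X\) so that each initial segment is connected. By the claim, each new cube meets the union of the previous ones in a common face with the cube of its earlier neighbour.

Replace each cube by the regular hyperbolic cube of the same dimension with edges of a small length \(\varepsilon\). Faces are convex, and they are regular cubes with the same edge length. By Reshetnyak's gluing theorem \cite[Theorem II.11.1]{BH}, each partial union is \(\CAT(-1)\) and is convex in the next. So the resulting proper space \(Y_\varepsilon\) is \(\CAT(-1)\), and \(\Gamma\) acts geometrically on it.

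Map each Euclidean cube to its hyperbolic counterpart by interpolating the vertices multilinearly in the hyperboloid model and normalising. These maps agree on faces and are equivariant. Each is a homothety in the Klein model centred at the centre of the cube. As \(\dim Y<\infty\), they define a \((1+o(1))\)-bi-Lipschitz map from \(Y\) to \(\varepsilon^{-1}Y_\varepsilon\) as \(\varepsilon\to0\).
\end{proof}

\section{Comparison with other constructions}\label{sec:comparison}

In this section, we return to plane convex bodies and indicate the origin of some of our tools.

\subsection{Plane convex bodies}

Let \(D\) be the unit disc. In the model of \cite{FLX}, the kernel between \(D\) and the ellipse \(gD\), for \(g\in\mathrm{SL}_2(\R)\), is \(\mathrm{per}(gD)/2\pi\). Its logarithm is \(\log\|g\|+O(1)\). The proofs of Lemma~\ref{lem:log} and Proposition~\ref{prop:concave} do not use the hyperbolicity of the group. In this model, our obstruction therefore says that the top Lyapunov exponent is concave on symmetric finitely supported measures on \(\mathrm{SL}_2(\R)\).

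The shortcut through parallelograms gains the same factor along every geodesic, since the model is homogeneous. In \(Y\), the combinatorial metric restricts on \(\iota(X)\) to a multiple of \(a\), whatever the metric \(d\). Only the \(\CAT(0)\) metric sees how many segments can be crossed at once. This is why \ref{T2} and \ref{T4} are compatible.

\subsection{Trees, developments and walls}

For the metric of a tree, Burger, Iozzi and Monod \cite{BIM} constructed equivariant maps to \(\HH^\infty\) with \(\cosh d_\HH=\lambda^d\). Lemma~\ref{lem:develop} is an asymptotic version of this identity, for all structures of negative type on a free group. The product of translations in its proof is the Cartan development of a path into hyperbolic space, a tool also used by Hambly and Lyons \cite{HL}. The passage to finite dimension follows the usual argument for unitary representations of free groups, compare \cite{Ch}.

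Walls with overlapping sides appear in the work of Hruska and Wise \cite{HW}. Geodesics of \(\CAT(0)\) cube complexes are described through the order on hyperplanes in \cite{AOS}. Lemma~\ref{lem:count} is a form of coarse differentiation, as in \cite{EFW}. What we add is the choice of the bodies through \(d^2/a\), at many scales simultaneously, so that the \(\CAT(0)\) distance follows a prescribed metric.

\end{document}
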